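# An exact breathing charge density wave in the three band Peierls Hubbard model at arbitrarily large $U$

Claude

*Autonomous unpublished manuscript*

PACS Numbers: 71.45.Lr, 71.27.+a, 71.38.-k

**Abstract.** We prove that the three band Peierls Hubbard model has a breathing charge density wave phase when the hopping is small compared with the charge transfer energies, for Hubbard repulsions up to and including $U=\infty$. At doping $1/2$ and an explicit electron-phonon coupling we find all ground states exactly. The long range order survives changes in the coupling, weak oxygen-oxygen hopping, copper-oxygen repulsion, and either thermal or quantum motion of the ions. We also show that the distortion grows in proportion to the doping. No mean field approximation is made.

## 1. Introduction

Holes in a CuO$_2$ plane repel each other strongly on copper and also couple to the positions of the oxygen ions. Whether the lattice can order in spite of this repulsion is an old question. Den Hertog and Das [1] addressed it with slave bosons. At $U=6$ eV they found a paramagnetic breathing charge density wave (CDW) for dopings $\delta$ between about $0.4$ and $0.49$. At $U=10$ eV the phase lost to the undistorted states, and they concluded that larger $U$ suppresses it.

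Related evidence is numerical or approximate. Yonemitsu et al. [2] found self-trapped holes in Hartree Fock theory. Lorenzana and Dobry [3] showed on a small cluster that a Zhang-Rice singlet [4] can trap itself by contracting its plaquette. Crystals of contracted, hole-rich units alternating with local moments were proposed for the nickelates [5]. Monte Carlo studies of a three orbital model without Hubbard repulsion find a breathing crystal of bipolarons [6]. The picture of the ordered state used below comes from these works.

The closest rigorous results concern other models at half filling. Kennedy and Lieb, and Lebowitz and Macris, proved checkerboard order for free fermions coupled to classical fields [7]. Macris and Piguet, and Miyao, proved charge order with quantum phonons using reflection positivity [8]. Lieb and Nachtergaele treated Peierls Hubbard rings [9]. These arguments rely on free fermions or on particle-hole symmetry, and the doped three band model has neither. We know of no earlier proof of a CDW in it.

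Here we establish the phase proposed in [1] and show that it extends to $U=\infty$. Theorem 1 gives the exact ground states at $\delta=1/2$, minimized over all displacement patterns. Theorem 2 gives long range order in an open region of parameters, at positive temperature or with quantum ions. Theorem 3 shows that the distortion is caused by doping and begins far below $\delta=0.4$. The price is that the hopping must be small relative to the charge transfer energies. The material parameters of [1] are not covered.

Our method is a lower bound built from local terms, in the tradition of Anderson and of Brandt and Giesekus [10]. The central estimate is that two singlets cannot both be perfect when their oxygen orbitals overlap. This cost drives each oxygen ion towards one of its two copper neighbours, and counting holes then selects the checkerboard.

## 2. Model Calculations

The copper sites $i$ form a square lattice on a torus with $N$ sites and even sides of length at least 4. Oxygen sites $j$ are identified with bonds, and $j\in i$ means that $j$ touches $i$. After the orbital signs are absorbed into the hole operators, the model of [1] is

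$$
H=\sum_{j\in i,\sigma}t_{ij}(d^\dagger_{i\sigma}p_{j\sigma}+h.c.)+\sum_{\langle jj'\rangle\sigma}t_{pp}(p^\dagger_{j\sigma}p_{j'\sigma}+h.c.)+\epsilon_pN_p+U\sum_in_{i\uparrow}n_{i\downarrow}+V\sum_{j\in i}n_in_j+\sum_j\frac{x_j^2}{2\lambda t}. \tag{1}
$$

Here $N_p=\sum_jn_j$ and $\lambda=\alpha^2/Kt$, where $K$ is the force constant. The variable $x_j\in\mathbb R$ is $\alpha$ times the displacement of ion $j$ towards its even copper neighbour. Thus $t_{ij}=t+x_j$ for even $i$ and $t_{ij}=t-x_j$ for odd $i$. With $N_h$ holes the doping is $\delta=N_h/N-1$. At $U=\infty$ double occupancy of copper is projected out.

Set $\Delta=\epsilon_p+2V$, assume $0<\Delta<U\le\infty$, and define

$$
\Delta_1=\Delta,\quad\Delta_2=U-\Delta,\quad\Delta_0=\min(\Delta_1,\Delta_2),\quad J=\frac2{\Delta_1}+\frac2{\Delta_2},\quad\tau=Jt^2,\quad w=\frac{t^2}{\Delta_0^2}.
$$

Note that $2\le J\Delta_0\le4$. **Throughout we assume $w\le w_0$, where $w_0$ is a sufficiently small absolute constant.** The letters $c,C$ denote positive absolute constants. In particular they do not depend on $U$ or $N$.

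Each copper site hybridizes with a single normalized oxygen orbital,

$$
b_{i\sigma}=z_i^{-1/2}\sum_{j\in i}t_{ij}p_{j\sigma},\qquad z_i=\sum_{j\in i}t_{ij}^2 ,
$$

whose occupation we call $\hat n_i$. If $z_i=0$, any normalized combination of the four orbitals will do. Orbitals on the same sublattice are orthogonal. The elastic energy is exactly $\kappa\sum_iz_i-4\kappa t^2N$, with $\kappa=1/(4\lambda t)$.

Consider the three two-hole singlets of the orbitals $d_i,b_i$. Apart from a constant, their Hamiltonian is tridiagonal, with diagonal $(\Delta_2,0,\Delta_1)$ and off-diagonal entries $\sqrt{2z}$. Its lowest eigenvalue is $-W(z)$, where $W\ge0$ solves

$$
W=zF(W),\qquad F(W)=\frac2{\Delta_1+W}+\frac2{\Delta_2+W}.
$$

For finite $U$ the inverse function is $z=\frac W4[v-(U/2-\Delta)^2/v]$ with $v=U/2+W$. For $U=\infty$ it is $z=W(\Delta+W)/2$. Both are increasing and convex, so $W(z)$ is concave. Define

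$$
W_*=W(16t^2),\qquad\kappa_*=W'(16t^2),\qquad\lambda_*=\frac1{4t\kappa_*},\qquad a_*=W_*-16t^2\kappa_* .
$$

Concavity and the identity $W'=F/(1+W|F'|/F)$ give

$$
W(z)\le a_*+\kappa_*z,\qquad(1-Cw)J\le\kappa_*\le J,\qquad0\le a_*\le Cw\tau . \tag{2}
$$

We use the chemical potential $\mu=\Delta-a$, with $\theta\tau\le a\le2\theta\tau$. The absolute constant $\theta\le1/24$ is fixed in Proposition 3, and $w_0$ is chosen afterwards. In particular $a_*\le a/2$. Then

$$
\mathcal H\equiv H-\mu(N_h-N)+4\kappa t^2N=\sum_ik_i+aN_p+\mathcal V,
$$

$$
k_i=G_i+\sqrt{z_i}\sum_\sigma(d^\dagger_{i\sigma}b_{i\sigma}+h.c.)+\kappa_*z_i .
$$

Here $G_i=\mu,\,0,\,U-\mu$ for $n_i=0,1,2$. The remainder $\mathcal V$ consists of $(\kappa-\kappa_*)\sum_iz_i$, the term $V\sum_{j\in i}(n_i-1)n_j$, and the $t_{pp}$ hopping.

### 2.1 Charge Density Wave Phase

Call site $i$ *large* if $z_i\ge t^2$ and *small* otherwise. The two hoppings on a bond add up to $2t$, so two small sites are never adjacent. Let $\Pi_i$ project on the two-hole singlets of $d_i,b_i$, and let $Q_i$ project on $n_i\ne1$. With an absolute constant $C_1$, put

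$$
e_i=\begin{cases}k_i+a\hat n_i-(a-a_*),&i\text{ large},\\ k_i+C_1wJz_i,&i\text{ small}.\end{cases}
$$

**Lemma 1.** *For a suitable $C_1$:*

*(i) $e_i\ge\frac14Jz_i(1-\Pi_i)$;*

*(ii) $Q_i\le3(k_i+3Jz_i)/\Delta_0$;*

*(iii) in any state with $\langle Q_i\rangle\ge\frac12$, we have $\langle e_i\rangle\ge cJz_i$.*

*Proof.* The hole number and total spin of the two orbitals are conserved. In the one- and three-hole sectors, $k_i-\kappa_*z_i$ is a $2\times2$ matrix with off-diagonal entry $\sqrt{z_i}$ and diagonal $(0,\mu)$ or $(0,U-\mu)$. It is therefore at least $-z_i/\mu$ or $-z_i/(U-\mu)$. On the empty, full and triplet states it is nonnegative. Since $a\le Cw\Delta_0$, (2) gives $k_i\ge Jz_i/3$ outside the singlet sector. For a large site $a\le Jz_i/12$, so (i) holds in these sectors.

On the singlets, $k_i\ge[\kappa_*-2/\mu-2/(U-\mu)]z_i\ge-C_1wJz_i$. The lowest singlet eigenvalue of $k_i+a\hat n_i$ is $a-W(z_i)+\kappa_*z_i$, which is at least $a-a_*$. This proves (i).

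The same matrix bounds with $G_i/2$ in place of $G_i$ give $k_i\ge G_i/2-3Jz_i$. Since $G_i\ge\frac23\Delta_0Q_i$, (ii) follows.

For (iii), suppose first that $Jz_i\le\Delta_0/36$. Then (ii) gives $\langle e_i\rangle\ge\Delta_0/12-a\ge Jz_i$. Otherwise $z_i>\Delta_0^2/144$, and the site is large. From $W(\Delta_0+W)\ge2z_i$ we get $W\ge c\Delta_0$, hence $W/z_i=F(W)\le(1-c)J$. The lowest singlet value of $e_i$, namely $a_*+\kappa_*z_i-W$, is then at least $cJz_i/2$. The other sectors are covered by (i). ∎

Now let $i,i'$ share the oxygen $j$. Their orbitals have overlap $s_j$, and we define

$$
A_j\equiv\min(z_i,z_{i'})\,s_j^2=\frac{(t^2-x_j^2)^2}{\max(z_i,z_{i'})}.
$$

**Lemma 2.** *$e_i+e_{i'}\ge c_1JA_j$.*

*Proof.* Let $\mathbf S_i$ be the copper spin and $\boldsymbol\sigma$ the Pauli matrices. Split the oxygen operator as $b_{i\sigma}=f_{i\sigma}+g_{i\sigma}$, where

$$
f_{i\sigma}=\sum_\rho\Big(\frac{n_i}2+\frac13\mathbf S_i\cdot\boldsymbol\sigma\Big)_{\sigma\rho}b_{i\rho}.
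$$

Spin indices are summed in the products below. For $n_i=0$ we have $f=0$, and for $n_i=2$ we have $g=0$. For $n_i=1$, put $q=b^\dagger(\mathbf S\cdot\boldsymbol\sigma)b$. It equals $-\frac32$ on the singlet, $\frac12$ on the triplet, and $0$ when $\hat n\ne1$. The spin algebra gives

$$
f^\dagger f=\frac{\hat n}3+\frac{2q}9,\quad gg^\dagger=\frac{2-\hat n}3+\frac{2q}9,\quad g^\dagger g=\frac{\hat n}3-\frac{4q}9,\quad ff^\dagger=\frac{2-\hat n}3-\frac{4q}9 .
$$

Hence, for every value of $n_i$,

$$
L_i\equiv f_i^\dagger f_i+g_ig_i^\dagger\le2(1-\Pi_i),\qquad g_i^\dagger g_i+f_if_i^\dagger\le2 . \tag{3}
$$

Spins and densities of different copper sites commute, so

$$
\{f_i^\dagger,g_{i'}\}+\{f_{i'}^\dagger,g_i\}=s_j\Big[n_i+n_{i'}-n_in_{i'}-\frac49\mathbf S_i\cdot\mathbf S_{i'}\Big]. \tag{4}
$$

The bracket is nonnegative, and it is at least $8/9$ when $n_i=1$.

Fix a state. If $\langle Q_i\rangle\ge\frac12$, the claim follows from Lemma 1(iii) and $s_j^2\le1$. Otherwise the expectation of (4) has modulus at least $\frac49|s_j|$. By (3) and the Cauchy-Schwarz inequality,

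$$
|\langle f_i^\dagger g_{i'}+g_if_{i'}^\dagger\rangle|\le\sqrt{2\langle L_i\rangle}.
$$

The other two terms of (4) obey the same bound with $i$ and $i'$ exchanged. Thus $\langle L_i+L_{i'}\rangle\ge\frac4{81}s_j^2$. Finally $e_i\ge Jz_iL_i/8$, by Lemma 1(i) and (3). ∎

The distance of a plaquette from being fully expanded or fully contracted is $r_i$, where

$$
r_i^2=\min\Big(\sum_{j\in i}t_{ij}^2,\ \sum_{j\in i}(2t-t_{ij})^2\Big).
$$

All the $r_i$ vanish only for the two checkerboards $x_j\equiv t$ and $x_j\equiv-t$.

For a set $R$ of copper sites, let $\partial R$ be those of its sites that have a neighbour outside $R$. Let $I$ be the set of bonds with both ends in $R$, and $I'$ the set with exactly one end in $R$.

**Proposition 3.** *If every site of $\partial R$ is small, then*

$$
X_R\equiv\sum_{i\in R}k_i+a\sum_{j\in I}n_j\ \ge\ \frac{a-a_*}4|I|+c_2J\sum_{i\in R}r_i^2-C_2J\sum_{i\in\partial R}r_i^2 . \tag{5}
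$$

*Proof.* Let $I_2\subset I$ be the set of bonds joining two large sites. Every large site of $R$ has all four bonds in $I$, and every bond has a large end. So $R$ contains exactly $(|I|+|I_2|)/4$ large sites.

Put $\tilde p_j=p_j-\sum_it_{ij}z_i^{-1/2}b_i$, where the sum is over the large ends of $j$. Expanding $\sum_{j\in I}\tilde p_j^\dagger\tilde p_j\ge0$ gives

$$
\sum_{j\in I}n_j\ \ge\sum_{i\in R\text{ large}}\hat n_i-4\sum_{j\in I_2}|s_j| .
$$

We use $4|s_j|\le\frac1{16}+64s_j^2$, and $A_j\ge t^2s_j^2$ on $I_2$. Lemma 2 gives $\sum_Re_i\ge\frac14c_1J\sum_IA_j$. With $\theta\le c_1/1024$ we obtain

$$
X_R\ge\frac{a-a_*}4|I|+\frac a{16}|I_2|+\frac{c_1J}8\sum_{j\in I}A_j-C_1wJ\sum_{i\in R\text{ small}}z_i . \tag{6}
$$

The rest is geometry. Let $\xi_j=\big||x_j|-t\big|$. Then $(t^2-x_j^2)^2\ge\xi_j^2(t^2+\xi_j^2)/2$ and $z_i\le8\sum_{j\in i}(t^2+\xi_j^2)$. For $\xi_j\ne0$ it follows that

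$$
\xi_j^4/A_j\le16\sum_{j'}(\xi_j^2+\xi_{j'}^2),
$$

where $j'$ runs over the seven bonds touching either end of $j$. Insert this in $A_j\ge2\vartheta\xi_j^2-\vartheta^2\xi_j^4/A_j$, take $\vartheta=1/224$, and sum over $I$:

$$
\sum_IA_j\ge\frac1{224}\Big(\sum_I\xi_j^2-\sum_{I'}\xi_j^2\Big).
$$

For a small site, $r_i^2=z_i=\sum_{j\in i}\xi_j^2$. Hence $\sum_{I'}\xi_j^2\le\sum_{\partial R}r_i^2$, and the last term of (6) is absorbed when $w_0$ is small. A large site with only small neighbours has $r_i^2\le\sum_{j\in i}\xi_j^2$. Any other large site touches $I_2$ and has $r_i^2\le z_i$. Therefore

$$
\sum_Rr_i^2\le C\Big(\sum_{I\cup I'}\xi_j^2+t^2|I_2|\Big).
$$

Together with $a\ge\theta Jt^2$, these bounds turn (6) into (5). ∎

**Theorem 1.** *Let $V=t_{pp}=0$, $\lambda=\lambda_*$ and $\delta=1/2$. For every configuration $x$,*

$$
H\ge N\Big[\frac{\Delta-W_*}2+4\kappa_*t^2\Big]+c_2J\sum_ir_i^2 .
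$$

*The first term is the exact ground state energy. It is attained only for $x_j\equiv t$ and $x_j\equiv-t$. In the ground states, each contracted plaquette holds its lowest two-hole singlet and each remaining copper site holds one hole with arbitrary spin. The degeneracy is $2\cdot2^{N/2}$. The charge gap, with the lattice allowed to relax, is at least $\theta\tau$.*

*Proof.* Taking $R$ to be the whole torus in (5) gives $\mathcal H\ge(a-a_*)N/2+c_2J\sum_ir_i^2$. At $N_h=3N/2$ this is the stated bound.

On a checkerboard, $\mathcal H$ splits into independent parts. Each contracted plaquette has the unique minimum $a-a_*$, attained by its lowest singlet. Its other three oxygen orbitals cost $a$ per hole and stay empty. Each isolated copper site has the doubly degenerate minimum $0$. These states saturate the bound and contain $3N/2$ holes. They are the grand canonical ground states for every $a\in[\theta\tau,2\theta\tau]$, which gives the gap. ∎

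The CDW is therefore exactly paramagnetic at this point, as was assumed in [1]. The solvable coupling is $\lambda_*=[1+O(w)]\,\Delta(U-\Delta)/(8tU)$. Two closed forms are

$$
\lambda_*=\frac{\sqrt{\Delta^2+256t^2}}{16t}\quad(U=2\Delta),\qquad\lambda_*=\frac{\sqrt{\Delta^2+128t^2}}{8t}\quad(U=\infty).
$$

Suppose one forbids the hoppings to change sign, so that $|x_j|\le t$. Then the same states are the ground states for **all** $\lambda\ge\lambda_*$, because they also minimize $(\kappa-\kappa_*)\sum_iz_i$.

The difference in copper charge between the sublattices, which is the order parameter of [1], is proportional to $(\Delta_2+W_*)^{-2}-(\Delta_1+W_*)^{-2}$. It passes through zero at $U=2\Delta$, although the distortion is unchanged. We therefore measure the order by the displacements.

### 2.2 Thermal and Quantum Fluctuations

We now leave the solvable point and assume

$$
|\lambda/\lambda_*-1|\le\varepsilon,\qquad|V|\le\varepsilon\Delta_0,\qquad|t_{pp}|\le\varepsilon\tau . \tag{7}
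$$

To select a phase, take a box $\Lambda$ that fills the torus apart from a frame of fixed width $10\ell$. Ions with both copper neighbours in $\Lambda$ are free, and all others are frozen at $x_j=t$. The absolute constant $\ell$ is chosen below. Given $\eta\in(0,\frac18]$, we then choose $\zeta$ small in terms of $\eta$, and finally $\varepsilon\le\zeta^2$ small in terms of both.

A site is *bad* if $r_i>\eta t$ and *good* otherwise. A good site has the sign $+$ or $-$ of the checkerboard that it resembles. Adjacent good sites have the same sign, and exactly one of them is small. Distances are measured in the maximum norm.

We need one topological fact [11]. If a finite subset of $\mathbb Z^2$ is connected, then the sites adjacent to it in any one component of its complement form a set that is connected when diagonal steps are allowed.

The next construction removes defects. It translates the interior of a contour, as in Dobrushin's treatment of antiferromagnets [12]. The cut is placed on a shell chosen by a pigeonhole argument familiar from the calculus of variations.

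**Lemma 4.** *Let $y$ be a configuration. Let $\Gamma\subset\Lambda$ be connected by steps of length at most $4\ell$, and suppose it contains every site within distance $4\ell$ of it that is bad for $y$. Then there is a set $R\supset\Gamma$, with $|R|\le C|\Gamma|$, that has the following property.*

*Suppose $|x_j-y_j|\le\zeta t$ on all bonds touching $R$. Discard the orbitals and ions of $R$ and $I$, translate some of the remaining pieces, and fill the vacant sites with the state of Theorem 1. This can be done so that the boundary condition is kept and the energy falls by at least*

$$
\mathcal G(x)=c_3J\Big[\sum_{i\in R}r_i(x)^2-\frac{\eta^2t^2}{16}|\Gamma|\Big]. \tag{8}
$$

*The new free ions may lie anywhere within $\zeta t$ of their ideal positions.*

*Proof.* **Choice of the cut.** Let $R_m$ be the set of sites within distance $m$ of $\Gamma$, and put $\Sigma_m=\eta^2t^2|\Gamma|+\sum_{R_m}r_i(y)^2$. The sites of $R_{4\ell}\setminus\Gamma$ are good, so $\Sigma_{3\ell+1}/\Sigma_{2\ell-1}\le1+(6\ell+3)^2$. Given $\gamma>0$, choose $\ell\ge3$ such that $(1+\gamma)^{\ell/2}$ exceeds this number. Then some $m\in[2\ell,3\ell]$ satisfies $\Sigma_{m+1}-\Sigma_{m-1}\le\gamma\Sigma_{m-1}$.

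Let $R$ consist of $R_m$ and the small sites adjacent to it. All sites of $\partial R$ are small, for $x$ as well as for $y$, and their outside neighbours are large. Since $\partial R\subset R_{m+1}\setminus R_{m-1}$,

$$
\sum_{\partial R}r_i(y)^2\le\gamma\Big(\eta^2t^2|\Gamma|+\sum_Rr_i(y)^2\Big). \tag{9}
$$

**Translation.** The set $R_m$ is connected. By the topological fact, each component of its complement has a definite sign along its boundary. A shortest path between components of opposite signs must meet $\Gamma$, so such components are at least $2m$ apart.

Keep the copper sites outside $R$ together with all their oxygen sites. Translate by one lattice spacing the kept part of every component whose sign differs from that of the exterior component. The pieces remain separated, and all their boundaries now match one checkerboard.

A boundary of sign $-$ lies in $\Lambda$ together with its 2-neighbourhood, and hence so does everything it encloses. Each translated piece is bounded or enclosed by such a boundary. So is $R$, if the exterior sign is $-$. Thus no frozen ion is changed.

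There are again $|I|$ vacant oxygen sites, and they form $|I|/4$ complete contracted plaquettes. Put the ideal singlet on each of these, and one hole on every other vacant copper site. Let $\mathcal H_{\rm kept}$ be the sum of those terms of $\mathcal H$ that involve only kept variables. It is unchanged by the operation, up to relabelling.

**Energy before.** We have $z_i\le C(t^2+r_i^2)$. By Lemma 1(ii), the $V$ terms of $R$ are bounded in modulus by

$$
8|V|\sum_RQ_i\le24\varepsilon\Big(X_R+3J\sum_Rz_i\Big).
$$

The $t_{pp}$ terms that touch $I$ have total norm at most $C\varepsilon\tau|R|$. Proposition 3 therefore gives the operator bound

$$
\mathcal H-\mathcal H_{\rm kept}\ge\frac{a-a_*}4|I|+\frac{c_2J}2\sum_Rr_i^2-C_2J\sum_{\partial R}r_i^2-C\varepsilon\tau|R| . \tag{10}
$$

**Energy after.** In the ideal singlet, the expectation of $\sum_\sigma(d^\dagger_{i\sigma}p_{j\sigma}+h.c.)$ is $-4\kappa_*t$. Displacements of size $\zeta t$ therefore cost $O(\zeta\tau)$ per site. The singly occupied sites have zero hopping and $V$ expectations, and contribute only $\kappa z_i$. The $V$ energy of a new plaquette is $O(\varepsilon\tau)$, by Lemma 1(ii). So in the new state

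$$
\langle\mathcal H-\mathcal H_{\rm kept}\rangle\le\frac{a-a_*}4|I|+\kappa\sum_{\partial R}r_i^2+C(\varepsilon+\zeta)\tau|R| . \tag{11}
$$

Subtract (11) from (10), and use (9) together with $|r_i(x)-r_i(y)|\le2\zeta t$. Choosing $\gamma$ as a small absolute constant, and then $\zeta$ and $\varepsilon$ small, gives (8). ∎

For quantum ions of mass $M$ we add $-\nu\sum_j\partial^2/\partial x_j^2$, summed over the free ions. Here $\nu=\hbar^2\alpha^2/2M=(\hbar\omega)^2/8\kappa$ and $\omega^2=K/M$.

**Theorem 2.** *For every $\eta\in(0,\frac18]$ there is an $\varepsilon>0$, depending only on $\eta$, with the following property. Assume (7) and take $a=\frac32\theta\tau$. Consider either*

*(a) the Gibbs state of $\mathcal H$ with classical ions and $0<k_BT\le\varepsilon\tau$, or*

*(b) any ground state of $\mathcal H$ with quantum ions and $\hbar\omega\le\varepsilon\tau$.*

*Then, for every $j$ and uniformly in the volume,*

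$$
\langle|x_j-t|\rangle\le2\eta t,\qquad|\langle\delta\rangle-\tfrac12|\le\eta .
$$

*Proof.* If a site $i$ is not good with sign $+$, it belongs to or is surrounded by a diagonally connected set of bad sites. For $j\in i$ we always have $|x_j-t|\le r_i+2t$, and $|x_j-t|\le r_i$ when $i$ is good with sign $+$.

**(a)** Take $y=x$, and let $\Gamma$ be a maximal cluster of bad sites connected by steps of at most $4\ell$. Then

$$
\mathcal G\ge\tfrac14c_3J\Big(\sum_Rr_i^2+\eta^2t^2|\Gamma|\Big).
$$

Let $Z(x)={\rm Tr}\,e^{-\beta\mathcal H(x)}$, and let $x'$ be any of the repaired configurations. Inequality (10) bounds $Z(x)$ from above. The Gibbs variational principle, with (11) and the Gibbs state of $\mathcal H_{\rm kept}$, bounds $Z(x')$ from below. Together they give

$$
Z(x)\le C^{|\Gamma|}e^{-\beta\mathcal G(x)}Z(x').
$$

Given $\Gamma$, there are at most $C^{|\Gamma|}$ choices of $R$ and of the translated pieces. Fix one of them. The map on the kept coordinates preserves Lebesgue measure. Each discarded free coordinate integrates to at most $Ct$, because $\sum_Rr_i^2\ge\sum_I\xi_j^2$ and $\beta\tau\ge1$. Each new free coordinate ranges over an interval of length $2\zeta t$, and their number is the same. Hence

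$$
{\rm Prob}(\Gamma\text{ is a cluster})\le(C/\zeta)^{C|\Gamma|}e^{-c\beta\eta^2\tau|\Gamma|}.
$$

Because of the Gaussian factor, this bound also holds with the weight $1+r_i/t$ inserted for any $i\in\Gamma$. At most $C^n$ clusters of size $n$ contain or surround a given site. Summing over them gives $\langle|x_j-t|\rangle\le2\eta t$ for small $\varepsilon$.

**(b)** We use IMS localization and an Agmon estimate [13]. Related uses of exponential localization in quantum Peierls arguments appear in [14]. Let $E_0$ be the ground state energy, and let $S\subset\Lambda$ be diagonally connected. We first show that

$$
\mathcal H-E_0\ge c_3J\sum_{i\in S}\Big(r_i^2-\frac{\eta^2t^2}8\Big). \tag{12}
$$

Take a real smooth $\varphi$ supported in $(-\zeta t,\zeta t)$, with $\int\varphi^2=1$ and $\int\varphi'^2\le C/(\zeta t)^2$. Measuring ion $j$ with outcome $y_j$ means multiplying the wave function by $\varphi(x_j-y_j)$.

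Start with $\Gamma=S$. Measure all free ions belonging to sites within distance $4\ell$ of $\Gamma$, add to $\Gamma$ those sites found to be bad for $y$, and repeat until $\Gamma$ stops growing. No ion is measured twice, and at most $C|\Gamma|$ are measured in all.

The resulting products $\chi_y=\prod_j\varphi(x_j-y_j)$ form a partition of unity: $\chi_y^2$ integrates to 1 over all outcomes. For any wave function $\Phi$, the IMS formula reads

$$
\int dy\,\langle\chi_y\Phi,\mathcal H\chi_y\Phi\rangle=\langle\Phi,\mathcal H\Phi\rangle+\nu\int dy\,\langle\Phi,|\nabla\chi_y|^2\Phi\rangle .
$$

The last term is $\nu\int\varphi'^2$ times the mean number of measured ions. Since $\nu\le C\varepsilon^2\tau t^2$, it is at most $C\varepsilon\tau$ times the mean of $|\Gamma|$.

Apply Lemma 4 to each $\chi_y\Phi$. The discarded kinetic energy is nonnegative. Keep the reduced density matrix of the kept variables, and give each new free ion the wave function $\varphi$ centred at its ideal position. This adds only $C\varepsilon\tau|R|$ to (11). The new state has energy at least $E_0$, so $\langle\mathcal H-E_0\rangle\ge\langle\mathcal G\rangle$ in the state $\chi_y\Phi$.

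Each site of $\Gamma\setminus S$ has $r_i(x)\ge\eta t/2$. This pays for its share of both the negative term in (8) and the localization error. Integrating over $y$ proves (12).

Now let $\Psi$ be a ground state. With $S=\{i\}$, (12) gives $\langle r_i^2\rangle\le\eta^2t^2/8$. For general $S$, put

$$
N_S=\sum_{i\in S}\min\big(1,r_i^2/\eta^2t^2\big),\qquad\text{so that}\qquad|\nabla N_S|^2\le64|S|/\eta^2t^2 .
$$

In the normalized state proportional to $e^{sN_S}\Psi$, the eigenvalue equation gives $\langle\mathcal H-E_0\rangle_s=\nu s^2\langle|\nabla N_S|^2\rangle_s$. By (12), $\langle N_S\rangle_s\le|S|/4$ for $0\le s\le s_0=c\eta^2/\varepsilon$. Since $\frac d{ds}\ln\langle e^{2sN_S}\rangle=2\langle N_S\rangle_s$, we get $\langle e^{2s_0N_S}\rangle\le e^{s_0|S|/2}$. Therefore

$$
{\rm Prob}(\text{all sites of }S\text{ are bad})\le e^{-s_0|S|}.
$$

Summing over the sets $S$ that contain or surround $i$ again gives $\langle|x_j-t|\rangle\le2\eta t$.

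**Doping.** Apply (10) and (11) to the whole torus. For all $a\in[\theta\tau,2\theta\tau]$, the free energy per site in case (a), or the ground state energy per site in case (b), equals

$$
\tfrac12(a-a_*)+O\big(\tau[\zeta+\varepsilon\ln(1/\zeta)]\big).
$$

This function is concave in $a$, and $\langle\delta\rangle$ lies between its one-sided derivatives. At the midpoint of the interval, $\langle\delta\rangle$ is therefore within $\eta$ of $1/2$. ∎

Freezing the frame at $x_j=-t$ gives a second phase with the opposite distortion, so translation symmetry is spontaneously broken. The holes share this order. By the force balance $\langle\partial\mathcal H/\partial x_j\rangle=0$, the hopping expectations on the two sides of a free ion differ by exactly $4\kappa\langle x_j\rangle$.

Moreover, $\lambda_*$ has a finite limit as $U\to\infty$. A single value of $\lambda$ therefore satisfies (7) for all sufficiently large $U$, and increasing $U$ does not destroy this phase.

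### 2.3 Energy per Cell and Doping Dependence

We return to classical ions on the torus, with $V=t_{pp}=0$ and $\lambda=\lambda_*$, and fix any doping $0\le\delta\le\frac12$. Let $k_i^0$ be $k_i$ at $a=0$. At fixed hole number, $H$ differs from $\sum_ik_i^0$ by a constant. Put $h=\kappa_*-1/\Delta$, so that $h\ge J/3$.

For a trial state, contract $\delta N$ even plaquettes fully and put a singlet on each, at energy $-a_*\le0$. These plaquettes decouple. Leave the other ions at $x_j=0$, and fill the lower band of the remaining system with spin-up holes, which do not feel $U$.

Each eigenvalue $\varsigma\le8t^2$ of the matrix $\sum_jt_{ij}t_{i'j}$ of the remaining system gives a level

$$
\Delta/2-\sqrt{\Delta^2/4+\varsigma}\le-\varsigma/\Delta+\varsigma^2/\Delta^3 .
$$

The trace of this matrix is $(4-8\delta)t^2N$. Every ground state therefore obeys

$$
\sum_i\langle k_i^0\rangle\le ht^2(4-8\delta)N+Cw\tau N . \tag{13}
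$$

On the whole torus, $X_R=\sum_ik_i^0+a\delta N$. Then (5) gives $\sum_iz_i\le Ct^2N$, and Lemma 1(ii) gives

$$
\sum_i\langle Q_i\rangle\le CwN,\qquad\langle N_p\rangle\le(\delta+Cw)N . \tag{14}
$$

For a lower bound, let $P_i=\frac14-\frac12\mathbf S_i\cdot\boldsymbol\sigma$ when $n_i=1$, and $P_i=0$ otherwise. This is the singlet projector for the copper spin and one hole spin. Put $\psi_i=b_i^\dagger P_ib_i$ and $\bar z_i=\min(z_i,16t^2)$. Then

$$
k_i^0\ge h\bar z_i(1-\psi_i-Q_i)-Cw\tau . \tag{15}
$$

We check this sector by sector. On the singlets, $\psi_i+Q_i=1$ and $k_i^0\ge-a_*$. With three holes, $\psi_i+Q_i\ge\frac12$ and $k_i^0\ge(\kappa_*-1/\Delta_2)\bar z_i\ge(h/2-CwJ)\bar z_i$. In the other sectors $k_i^0\ge hz_i$.

Let $Y=\sum_j\min(x_j^2,t^2)$. Since $\bar z_i\ge\sum_{j\in i}\min(t_{ij}^2,4t^2)$, we have $\sum_i\bar z_i\ge4t^2N+2Y$. Combining (13)–(15),

$$
2Y+8\delta t^2N\le\sum_i\bar z_i\langle\psi_i\rangle+Cwt^2N . \tag{16}
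$$

Now $\psi_i\le\hat n_i$, and $\sum_i\hat n_i\le2N_p$ by orthogonality on each sublattice. So (16) gives $Y\le(12\delta+Cw)t^2N$.

For the opposite bound, let $\psi_i^0$ be $\psi_i$ on the undistorted lattice. Let $E_i$ be the product of $P_i$ and the one-particle projector on the undistorted orbital $b_i$. For neighbouring sites, $\|E_iE_{i'}\|=\frac14\cdot\frac12$, which is the singlet overlap of Zhang and Rice [4]. For other distinct sites the product vanishes. The norm of $\sum_iE_i$ is at most that of the matrix with entries $\|E_iE_{i'}\|$, so it is at most $\frac32$. Applying this to the vector with components $p_{j\sigma}\Psi$ gives $\sum_i\psi_i^0\le\frac32N_p$.

If all four $|x_j|\le t$ at site $i$, the triangle inequality gives

$$
z_i\langle\psi_i\rangle\le\tfrac76\cdot4t^2\langle\psi_i^0\rangle+7\sum_{j\in i}x_j^2 .
$$

Otherwise $\bar z_i\langle\psi_i\rangle\le16t^2\le16\sum_{j\in i}\min(x_j^2,t^2)$. The right side of (16) is thus at most $7\delta t^2N+32Y+Cwt^2N$. We have proved the following.

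**Theorem 3.** *Let $V=t_{pp}=0$, $\lambda=\lambda_*$ and $0\le\delta\le\frac12$. In every ground state,*

$$
\frac\delta{60}-Cw\ \le\ \frac1{2N}\sum_j\min\Big(\frac{x_j^2}{t^2},1\Big)\ \le\ 6\delta+Cw .
$$

The undoped plane is therefore undistorted up to $O(w)$ in this measure. At the same coupling, the undistorted lattice ceases to be a ground state once $\delta$ exceeds a constant times $t^2/\Delta_0^2$. The theorem does not identify the pattern at intermediate doping.

## 3. Conclusions

For small $t/\Delta_0$, the breathing CDW suggested by the slave boson calculation [1] is a true phase of the three band Peierls Hubbard model. At one coupling it is the exact ground state among all lattice configurations. Its long range order survives up to temperatures of order $t^2/\Delta_0$, and it survives the zero-point motion of heavy ions. The estimates are uniform up to $U=\infty$, because the order is carried by Zhang-Rice singlets and needs no double occupancy of copper.

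We have not evaluated $w_0$ or $\varepsilon$, and the proofs would make them very small. We therefore do not settle the question at the cuprate value $t/\Delta\approx0.36$. It is suggestive that $t=1.3$ eV, $\Delta=3.6$ eV, $U=2\Delta$ and $V=0$ give $\lambda_*\approx1.01$. This is close to the couplings at which [1] found nearly vanishing hopping on one sublattice, but it is only an extrapolation.

Some restriction on $t/\Delta$ is necessary in Theorem 1. Take $U=\infty$ and $t=\Delta/5$, and move one ion of the checkerboard from $x_j=t$ to $x_j=-t$. The elastic energy is unchanged, and the electronic energy changes by

$$
\big(\sqrt{1.53}-\sqrt{1.21}-\sqrt{0.41}+\tfrac12\big)\Delta<0 .
$$

The next problems are whether a realistic $t_{pp}$ restores the checkerboard at such hoppings, and how the free copper spins order away from the solvable point.
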